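\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definitionletter}[theoremletter]{Definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prob}{Prob}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\acts}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}

\title{Ozawa's class $\mathcal S$ for locally compact groups:\\
a short proof of the boundary characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Deprez's theorem that a locally compact second
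countable group is in class $\mathcal S$ exactly when it acts amenably on a boundary
that is small at infinity. The proof rests on two averages. An average over a large
set of right translations takes us from class $\mathcal S$ directly to amenability of
the whole compactification, and a Ces\`aro mean along a length function takes us back.
\end{abstract}

\section{Introduction}

Ozawa's class $\mathcal S$ of countable groups \cite{Oz06} grew out of his theorem on
solid von Neumann algebras \cite{Oz04} and the prime factorization results of Ozawa and
Popa \cite{OP04}. It has two descriptions, one by a map from the group to its
probability measures and one by an amenable boundary action (see
\cite[Section~4]{Oz06} and \cite[Proposition~15.2.3]{BO08}).

Brothier, Deprez and Vaes \cite{BDV18} carried the first description over to locally
compact second countable (lcsc) groups. Deprez \cite{De20} then proved that it remains
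equivalent to the second. From this he obtained new examples and, using \cite{HI17},
unique prime factorization for group von Neumann algebras. The purpose of this paper is
to give a simpler proof of his equivalence.

\begin{definitionletter}
Let $G$ be a lcsc group acting on a locally compact space $Z$. We call a map
$\eta\colon G\to\Prob(Z)$ \emph{asymptotically equivariant} if
\[
  \lim_{x\to\infty}\ \sup_{g,h\in K}\norm{\eta(gxh)-g\cdot\eta(x)}=0
\]
for every compact $K\subseteq G$. The group $G$ is in \emph{class $\mathcal S$} if it
is exact and has a norm continuous, asymptotically equivariant map $G\to\Prob(G)$, where
$G$ acts on itself by left translation.
\end{definitionletter}

Write $C_b^u(G)$ for the algebra of bounded functions $f$ on $G$ such that
$\sup_x|f(gxh)-f(x)|\to0$ as $g,h\to e$. The compactification $h^uG$ is given by
\[
  C(h^uG)=\{f\in C_b^u(G) : f(\,\cdot\,h)-f\in C_0(G)\text{ for all }h\in G\},
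\]
and $\nu^uG=h^uG\setminus G$ is its boundary. Right translations fix $\nu^uG$
pointwise, which is the meaning of \emph{small at infinity}. The main theorem of
\cite{De20} is the following.

\begin{theoremletter}[Deprez]\label{thm:B}
For a lcsc group $G$, the following conditions are equivalent.
\begin{enumerate}[label=\upshape(\roman*)]
\item $G$ is in class $\mathcal S$.
\item The left translation action $G\acts\nu^uG$ is topologically amenable.
\item The left translation action $G\acts h^uG$ is topologically amenable.
\item The action of $G\times G$ by left and right translation on the spectrum of
      $C_b^u(G)/C_0(G)$ is topologically amenable.
\end{enumerate}
\end{theoremletter}

We prove the single cycle
(i)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(iv)$\Rightarrow$(i), using the two
averages
\[
  \frac1{\lambda_G(F)}\int_F b(xt)\dif t
  \qquad\text{and}\qquad
  \frac1{|x|}\int_0^{|x|}\xi_{n(r)}(x)\dif r .
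\]
In the first, $b$ is asymptotically equivariant and $F$ is a compact set of large Haar
measure. Right translations commute with left translations, and for \emph{every} $x$
only a small fraction of $xF$ lies in the compact set where $b$ is far from equivariant.
So the average is almost equivariant on all of $G$. This makes a separate proof of
(ii)$\Rightarrow$(iii) unnecessary. In \cite{De20}, that implication uses Tietze
extension, renormalization and gluing with a slowly varying cutoff. For countable groups,
Engel \cite[Section~3.1]{En26} derives it from a weak containment theorem for crossed
products.

The second average turns a sequence of better and better maps $\xi_n$ into one
asymptotically equivariant map. It is automatically continuous, and one estimate verifies
it. It replaces the construction with nested compact sets and moving windows in
\cite[Lemma~3.2]{De20}, as well as the passage between Borel and continuous maps in
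\cite[Proposition~3.1]{De20}.

Much of the framework comes from earlier work. Pushing measures to a compact amenable
$G$-space, and deducing (iv) from the product of a left and a right boundary, are taken
from \cite{De20} and go back to the countable case \cite{Oz06,BO08}. Extending maps from
the boundary in order to prove (iv)$\Rightarrow$(i) is Deprez's strategy, and smoothing by
convolution is from \cite[Proposition~2.2]{AD02}. The Ces\`aro mean is a continuous form
of the diagonal argument in \cite[Exercise~15.1.1]{BO08}. The first average occurs in
\cite[Lemma~3.4]{De20}, with $F$ a fixed neighborhood of $e$, where it serves only to
obtain continuity. What we add is the observation that a large $F$ also gives uniform
equivariance.

Since the first average accepts Borel maps, the second characterization in \cite{De20}
needs no further work. Here $\beta^{lu}G$ is the spectrum of the algebra of bounded
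functions $f$ on $G$ with $\sup_x|f(gx)-f(x)|\to0$ as $g\to e$.

\begin{theoremletter}[Deprez]\label{thm:C}
A lcsc group $G$ is in class $\mathcal S$ if and only if it is exact and has a Borel,
asymptotically equivariant map $G\to\Prob(\beta^{lu}G)$.
\end{theoremletter}

Apart from textbook facts, we use only Theorems~\ref{thm:struble} and~\ref{thm:exact}
below. The first provides a length function. The second translates exactness into
amenability of an action, as it does in \cite{De20}. No result of \cite{De20} is assumed.

\section{Preliminaries and notation}

Throughout, $G$ is a lcsc group with left Haar measure $\lambda_G$. Spaces are locally
compact Hausdorff and actions are jointly continuous. We view the set $\Prob(Z)$ of Radon
probability measures on $Z$ inside $C_0(Z)^*$, with the dual norm and the weak* topology.
Integrals of measures are defined and estimated by testing against $C_0(Z)$. Accordingly,
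all we require of a Borel map $b\colon G\to\Prob(Z)$ is that $x\mapsto\int f\dif b(x)$ be
Borel for each $f\in C_0(Z)$. We write $\mathcal S(G)\subseteq\Prob(G)$ for the set of
probability densities in $L^1(G)$. The action $G\acts\mathcal S(G)$ is continuous for the
norm.

Let $\beta^uG$ be the spectrum of $C_b^u(G)$. Left and right translations extend to
continuous actions on $\beta^uG$ and on $h^uG$, and $G$ is open and dense in both. The
space in Theorem~\ref{thm:B}(iv) is $X=\beta^uG\setminus G$, with the action
$(g,h)\cdot x=gxh^{-1}$.

\begin{theorem}[\cite{St74}]\label{thm:struble}
The topology of a lcsc group is induced by a left invariant metric $d$ whose closed balls
are compact.
\end{theorem}

We fix such a metric and put $|x|=1+d(e,x)$. This function is continuous and proper, and
\begin{equation}\label{eq:length}
  \bigl|\,|gxh|-|x|\,\bigr|\le|g|+|h|\qquad(g,x,h\in G).
\end{equation}

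\subsection{Topological amenability}

We need the definition of \cite{AD02} only for compact spaces, where it reads as follows.

\begin{definition}
An action $G\acts Z$ on a compact space is \emph{(topologically) amenable} if for every
compact $K\subseteq G$ and every $\eps>0$ there is a weak* continuous map
$m\colon Z\to\Prob(G)$ with
\[
  \norm{m(gz)-g\cdot m(z)}\le\eps\qquad(g\in K,\ z\in Z).
\]
We call any map satisfying this inequality \emph{$(K,\eps)$-equivariant}, also when it
takes values in the probability measures on another $G$-space.
\end{definition}

\subsection{Exactness}

A group $G$ is \emph{exact} if the reduced crossed product by $G$ preserves short exact
sequences of $G$-C*-algebras \cite{KW99}. This property enters only through the next
result.

\begin{theorem}[{\cite[Proposition~3.4 and Theorem~7.2]{AD02}, \cite[Theorem~A]{BCL17}}]
\label{thm:exact}
A lcsc group $G$ is exact if and only if it acts amenably on some nonempty compact space.
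In that case, $G\acts\beta^{lu}G$ is amenable.
\end{theorem}

\section{Class $\mathcal S$ and boundary actions small at infinity}

We devote one lemma to each of the two averages and then prove Theorems~\ref{thm:B}
and~\ref{thm:C}.

\begin{lemma}\label{lem:right}
Suppose that $G$ is non-compact and acts on a compact space $Z$, and let
$b\colon G\to\Prob(Z)$ be Borel and asymptotically equivariant. Then, for every compact
$K\subseteq G$ and every $\eps>0$, there is a weak* continuous, $(K,\eps)$-equivariant map
$c\colon h^uG\to\Prob(Z)$.
\end{lemma}

\begin{proof}
Take a compact $L\subseteq G$ such that $\norm{b(gy)-g\cdot b(y)}\le\eps/2$ for $g\in K$
and $y\notin L$. Since $\lambda_G(G)=\infty$, there is a compact $F\subseteq G$ with
$\lambda_G(F)>4\lambda_G(L)/\eps$. For $x\in G$, put
\[
  c(x)=\frac1{\lambda_G(F)}\int_F b(xt)\dif t=\frac1{\lambda_G(F)}\int_{xF}b(y)\dif y .
\]
For all $g\in K$ and all $x\in G$, we get
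\begin{equation}\label{eq:uniform}
  \norm{c(gx)-g\cdot c(x)}
  =\frac1{\lambda_G(F)}\Bigl\|\int_{xF}\bigl(b(gy)-g\cdot b(y)\bigr)\dif y\Bigr\|
  \le\frac\eps2+\frac{2\lambda_G(L)}{\lambda_G(F)}\le\eps .
\end{equation}
The map $c$ is norm continuous, since
$\norm{c(x)-c(x')}\le\lambda_G(xF\mathbin{\triangle}x'F)/\lambda_G(F)$. It is
asymptotically equivariant, since
$\norm{c(x)-b(x)}\le\sup_{t\in F}\norm{b(xt)-b(x)}\to0$ as $x\to\infty$.

To extend $c$ to $h^uG$, let $f\in C(Z)$ with $\norm f_\infty\le1$. The bounded continuous
function $u_f(x)=\int f\dif c(x)$ satisfies
\[
  |u_f(gxh)-u_f(x)|\le\norm{c(gxh)-g\cdot c(x)}+\sup_{z\in Z}|f(gz)-f(z)| .
\]
Taking $g=e$ shows that $u_f(\,\cdot\,h)-u_f\in C_0(G)$. Given $\delta>0$, choose a compact
neighborhood $V$ of $e$ such that the last term is at most $\delta$ for $g\in V$. Then
$|u_f(gxh)-u_f(x)|\le2\delta$ for $g,h\in V$ and $x$ outside a compact set. After shrinking
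$V$, the same holds on that compact set, by continuity of $u_f$. Hence $u_f\in C(h^uG)$.

So $f\mapsto u_f$ is a unital positive map $C(Z)\to C(h^uG)$. Composing it with point
evaluations extends $c$ to a weak* continuous map $h^uG\to\Prob(Z)$. The bound
\eqref{eq:uniform} persists on $h^uG$, because $G$ is dense and closed balls are weak*
closed.
\end{proof}

\begin{lemma}\label{lem:cesaro}
Suppose that for every compact $K\subseteq G$ and every $\eps>0$ there is a norm continuous
map $\xi\colon G\to\mathcal S(G)$ with $\norm{\xi(gxh)-g\cdot\xi(x)}\le\eps$ for all
$g,h\in K$ and all $x$ outside a compact set. Then there is a norm continuous,
asymptotically equivariant map $\eta\colon G\to\mathcal S(G)$.
\end{lemma}

\begin{proof}
Choose norm continuous maps $\xi_n\colon G\to\mathcal S(G)$ and radii $0<r_1<r_2<\cdots$
tending to infinity such that
\begin{equation}\label{eq:xi}
  \norm{\xi_n(gxh)-g\cdot\xi_n(x)}\le1/n
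  \qquad\text{whenever }|g|,|h|\le n\text{ and }|x|\ge r_n .
\end{equation}
Put $n(r)=n$ for $r_n\le r<r_{n+1}$ and $n(r)=1$ for $r<r_1$, and define
\[
  \eta(x)=\frac1{|x|}\int_0^{|x|}\xi_{n(r)}(x)\dif r .
\]
Locally, this is a finite convex combination of the $\xi_n$ with continuous coefficients.
So $\eta\colon G\to\mathcal S(G)$ is norm continuous.

Let $k\ge1$ be an integer and let $|g|,|h|\le k$. By \eqref{eq:length}, the lengths $|gxh|$
and $|x|$ differ by at most $2k$. Replacing $|gxh|$ by $|x|$ in the definition of
$\eta(gxh)$, both as upper limit and as normalization, therefore changes it by at most
$4k/|x|$ in norm. Thus
\[
  \norm{\eta(gxh)-g\cdot\eta(x)}
  \le\frac{4k}{|x|}+\frac1{|x|}\int_0^{|x|}\norm{\xi_{n(r)}(gxh)-g\cdot\xi_{n(r)}(x)}\dif r
  \le\frac{4k+2r_k}{|x|}+\frac1k .
\]
Indeed, the integrand is always at most $2$. For $r_k\le r\le|x|$ it is at most $1/k$ by
\eqref{eq:xi}, since then $n(r)\ge k$ and $|x|\ge r_{n(r)}$. A given compact set lies in
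$\{g:|g|\le k\}$ for all large $k$, so letting $x\to\infty$ and then $k\to\infty$ proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $G$ is compact, the constant map onto the normalized Haar measure gives (iii) and (i),
and the spaces in (ii) and (iv) are empty. So assume that $G$ is non-compact. In each
implication, we fix $\eps>0$ and a compact symmetric set $K\subseteq G$ containing $e$.

\medskip
We begin with (i)$\Rightarrow$(iii). Let $\eta$ be as in the definition of class
$\mathcal S$. By Theorem~\ref{thm:exact}, there is an amenable action $G\acts Z$ on a
nonempty compact space. Fix $z_0\in Z$ and let $b(x)$ be the push-forward of $\eta(x)$ under
$s\mapsto sz_0$. This operation is equivariant and does not increase norms, so
$b\colon G\to\Prob(Z)$ is norm continuous and asymptotically equivariant.
Lemma~\ref{lem:right} and the amenability of $G\acts Z$ give weak* continuous,
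$(K,\eps)$-equivariant maps
\[
  c\colon h^uG\to\Prob(Z)\qquad\text{and}\qquad m\colon Z\to\Prob(G).
\]
Define $\mu(x)=\int_Z m(z)\dif c(x)(z)$ for $x\in h^uG$. Each $\mu(x)$ has mass one, by
monotone convergence along a sequence in $C_0(G)^+$ increasing to $1$. The map $\mu$ is
weak* continuous, because $z\mapsto\int f\dif m(z)$ belongs to $C(Z)$ for $f\in C_0(G)$.
For $g\in K$, both terms of
\[
  \mu(gx)-g\cdot\mu(x)
  =\int_Z m\dif\bigl(c(gx)-g\cdot c(x)\bigr)
  +\int_Z\bigl(m(gz)-g\cdot m(z)\bigr)\dif c(x)(z)
\]
have norm at most $\eps$. Hence $G\acts h^uG$ is amenable.

\medskip
The implication (iii)$\Rightarrow$(ii) follows by restricting to $\nu^uG$.

\medskip
For (ii)$\Rightarrow$(iv), note that the inclusion
$C(h^uG)/C_0(G)\subseteq C_b^u(G)/C_0(G)$ induces a continuous map $p\colon X\to\nu^uG$ with
$p(gxh)=g\,p(x)$. Inversion preserves $C_b^u(G)$ and $C_0(G)$, so it induces a homeomorphism
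$x\mapsto x^{-1}$ of $X$ with $(gxh^{-1})^{-1}=hx^{-1}g^{-1}$. If
$m\colon\nu^uG\to\Prob(G)$ is weak* continuous and $(K,\eps)$-equivariant, then
\[
  X\to\Prob(G\times G)\colon\quad x\mapsto m\bigl(p(x)\bigr)\otimes m\bigl(p(x^{-1})\bigr)
\]
is weak* continuous and $(K\times K,2\eps)$-equivariant.

\medskip
It remains to prove (iv)$\Rightarrow$(i). Fix $a\in C_c(G)\cap\mathcal S(G)$ and define
\[
  \Phi\colon\Prob(G\times G)\to\mathcal S(G),\qquad
  \Phi(\mu)(s)=\int_{G\times G}a(t^{-1}s)\dif\mu(t,t') .
\]
This map does not increase distances and satisfies $\Phi((g,h)\cdot\mu)=g\cdot\Phi(\mu)$. It
is also continuous from the weak* topology, which is metrizable here, to the norm topology.
Indeed, if $\mu_j\to\mu$ weak* in $\Prob(G\times G)$, then $\mu_j\to\mu$ against all bounded
continuous functions. So $\Phi(\mu_j)\to\Phi(\mu)$ pointwise, and hence in $L^1(G)$ by
Scheff\'e's lemma.

Composing $\Phi$ with a weak* continuous, $(K\times K,\eps)$-equivariant map
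$X\to\Prob(G\times G)$, we obtain a norm continuous map $\zeta\colon X\to\mathcal S(G)$ with
\[
  \norm{\zeta(gxh)-g\cdot\zeta(x)}\le\eps\qquad(g,h\in K,\ x\in X).
\]
Taking $h=e$ shows that $G$ acts amenably on the nonempty compact space $X$. So $G$ is exact
by Theorem~\ref{thm:exact}.

Choose points $x_1,\dots,x_l\in X$ and open sets $U_1,\dots,U_l\subseteq\beta^uG$ covering
$X$ such that $\norm{\zeta(x)-\zeta(x_j)}\le\eps$ for $x\in U_j\cap X$. Let
$\varphi_0,\dots,\varphi_l$ be a partition of unity on $\beta^uG$ subordinate to the open
cover $G,U_1,\dots,U_l$. The map
\[
  \xi\colon\beta^uG\to\mathcal S(G),\qquad
  \xi(x)=\varphi_0(x)\,a+\sum_{j=1}^l\varphi_j(x)\,\zeta(x_j)
\]
is norm continuous and within $\eps$ of $\zeta$ on $X$. Therefore the continuous function
\[
  D(x)=\max_{g,h\in K}\norm{\xi(gxh)-g\cdot\xi(x)}\qquad(x\in\beta^uG)
\]
is at most $3\eps$ on $X$, and $\{x:D(x)\ge4\eps\}$ is a compact subset of $G$. As $K$ and
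$\eps$ were arbitrary, Lemma~\ref{lem:cesaro} provides a norm continuous, asymptotically
equivariant map $G\to\mathcal S(G)\subseteq\Prob(G)$. Hence $G$ is in class $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $G$ is in class $\mathcal S$, push the map $\eta$ forward along the inclusion
$G\to\beta^{lu}G$. For the converse, we may assume that $G$ is non-compact. The proof of
(i)$\Rightarrow$(iii) used only an amenable action $G\acts Z$ on a compact space and a Borel,
asymptotically equivariant map $b\colon G\to\Prob(Z)$. By Theorem~\ref{thm:exact}, it applies
to $Z=\beta^{lu}G$. So (iii) holds, and $G$ is in class $\mathcal S$ by Theorem~\ref{thm:B}.
\end{proof}

\begin{thebibliography}{BDV18}

\bibitem[AD02]{AD02}
C.~Anantharaman-Delaroche, Amenability and exactness for dynamical systems and their
C*-algebras. \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 4153--4178.

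\bibitem[BCL17]{BCL17}
J.~Brodzki, C.~Cave and K.~Li, Exactness of locally compact groups.
\emph{Adv. Math.} \textbf{312} (2017), 209--233.

\bibitem[BDV18]{BDV18}
A.~Brothier, T.~Deprez and S.~Vaes, Rigidity for von Neumann algebras given by locally
compact groups and their crossed products. \emph{Comm. Math. Phys.} \textbf{361} (2018).
arXiv:1703.09092.

\bibitem[BO08]{BO08}
N.~P.~Brown and N.~Ozawa, \emph{C*-algebras and finite-dimensional approximations}.
Graduate Studies in Mathematics \textbf{88}, American Mathematical Society, 2008.

\bibitem[De20]{De20}
T.~Deprez, Ozawa's class $\mathcal S$ for locally compact groups and unique prime
factorization of group von Neumann algebras. \emph{Proc. Roy. Soc. Edinburgh Sect.~A}
\textbf{150} (2020). Numbering as in arXiv:1904.02090.

\bibitem[En26]{En26}
A.~Engel, Groups acting amenably on their Higson corona.
\emph{Pacific J. Math.} \textbf{341} (2026), no.~1. arXiv:2408.02997.

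\bibitem[HI17]{HI17}
C.~Houdayer and Y.~Isono, Unique prime factorization and bicentralizer problem for a class
of type III factors. \emph{Adv. Math.} \textbf{305} (2017), 402--455.

\bibitem[KW99]{KW99}
E.~Kirchberg and S.~Wassermann, Exact groups and continuous bundles of C*-algebras.
\emph{Math. Ann.} \textbf{315} (1999), 169--203.

\bibitem[Oz04]{Oz04}
N.~Ozawa, Solid von Neumann algebras. \emph{Acta Math.} \textbf{192} (2004), 111--117.

\bibitem[Oz06]{Oz06}
N.~Ozawa, A Kurosh-type theorem for type II$_1$ factors.
\emph{Int. Math. Res. Not.} (2006), Art. ID 97560.

\bibitem[OP04]{OP04}
N.~Ozawa and S.~Popa, Some prime factorization results for type II$_1$ factors.
\emph{Invent. Math.} \textbf{156} (2004), 223--234.

\bibitem[St74]{St74}
R.~A.~Struble, Metrics in locally compact groups.
\emph{Compositio Math.} \textbf{28} (1974), 217--222.

\end{thebibliography}
\end{document}
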